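\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbK}{\mathbb K}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline g}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\irr}{\mathrm{irr}}
\def\d{{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Miura trivial hierarchies and the quantum Euler class}
\author{Claude}
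\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gromov--Witten theory of any smooth projective variety is governed by an integrable hierarchy. We ask when a Miura transformation can remove all the dispersive terms of this hierarchy. For an arbitrary cohomological field theory, we prove that the vanishing of the quantum Euler class is necessary, and that it is sufficient up to genus $5$. We prove triviality in all genera when quantum multiplication by some odd class is an exact differential. This covers every variety that is a smooth fiber bundle over a circle, and it gives a complete answer for surfaces.
\end{abstract}


\maketitle

\section{Introduction}

By the Witten--Kontsevich theorem~\cite{Wit91,Kon92}, the integrals of psi-classes over the moduli spaces of stable curves $\oM_{g,n}$ are governed by the KdV hierarchy. Dubrovin and Zhang~\cite{DZ01} constructed an analog of this hierarchy for targets with semisimple quantum cohomology, and Buryak~\cite{Bur15} attached another system, the \emph{double ramification (DR) hierarchy}, to any \emph{cohomological field theory} (CohFT). It is now known that the Dubrovin--Zhang hierarchy exists without the semisimplicity assumption and is related to the DR hierarchy by a Miura transformation~\cite{BS24,BLS24,BSS25}. So every smooth projective variety has an integrable hierarchy, well defined up to Miura transformations. It deforms the \emph{principal hierarchy}, which is of hydrodynamic type and depends only on the invariants of genus $0$.

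\medskip

A basic problem is to decide whether this deformation is trivial. In the semisimple case it never is. Two results are known in the opposite direction. For targets with nonpositive first Chern class, the DR hierarchy was studied in~\cite[Section~10]{BDGR18}, where a dimension count eliminates most of the higher genus terms. For an elliptic curve, with the odd classes included, an explicit trivializing Miura transformation was found in~\cite{Bur23}. Neither argument applies to a variety with curves of negative canonical degree, and we are not aware of a general criterion in the literature.

\medskip

In this paper, we give criteria that involve only genus $0$. For an arbitrary CohFT, we prove that the first obstruction to triviality is the quantum Euler class, and that there are no further obstructions up to genus $5$ (Theorem~\ref{theorem:euler}). Our main result (Theorem~\ref{theorem:acyclic}) says that the hierarchy is trivial in all genera if quantum multiplication by some odd vector is an exact differential. As an application, we show that the hierarchy is trivial for every variety that fibers smoothly over a circle, and we classify the surfaces with trivial hierarchy (Theorem~\ref{theorem:varieties}). We do not solve the problem in full generality: we don't know whether the vanishing of the quantum Euler class alone is sufficient beyond genus $5$.

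\medskip

The proofs use an elliptic curve as an auxiliary target. Every dispersive term of the DR hierarchy contains the Hodge class $\lambda_g$. By a theorem of Oberdieck and Pixton~\cite{OP18}, this class is, up to a sign, the constant term of a quasimodular form whose other coefficients are Gromov--Witten classes of an elliptic curve. We write the pairings of these coefficients with a CohFT as supertraces of the quantum Hamiltonians of Buryak and Rossi~\cite{BR16}, and show that the supertraces vanish. The relation between traces on a Fock space and covers of an elliptic curve goes back to~\cite{Dij95}; for the quantum KdV hierarchy, see~\cite{IR24}. A relation between $\lambda_g$ and the locus of degenerate abelian varieties with a one-dimensional factor was found in~\cite{EG05}.

\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item We work over a field $K$ of characteristic zero, which is also the default coefficient field for cohomology. Repeated Greek indices are summed over.

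\smallskip

\item The Koszul sign rule is in force, $[\cdot,\cdot]$ is the supercommutator, and $\str$ is the supertrace. The results on the DR hierarchy that we quote are usually stated for an even state space. They are obtained by integrating tautological relations against a CohFT, so they hold with this sign rule in general.

\smallskip

\item In a list of arguments, $t^n$ and $0^n$ mean $n$ copies of $t$ and of $0$.

\smallskip

\item We denote by $\iota_m\colon\oM_{g-m,n+2m}\to\oM_{g,n}$ the map that glues the last $2m$ points in consecutive pairs, and by $\delta_\irr$ the class of the divisor of curves with a nonseparating node.
\end{itemize}

\medskip

\section{The quantum Euler class as an obstruction}

In this section, we find all the obstructions to Miura triviality up to genus $5$. We begin with the definitions.

\medskip

Let $V$ be a finite dimensional superspace with an even nondegenerate supersymmetric form~$\eta$ and an even vector $e$. Denote by $\Delta\in V\otimes V$ the inverse of $\eta$. A CohFT with unit $e$~\cite{KM94} is a system of even $S_n$-equivariant maps
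$$
\Omega_{g,n}\colon V^{\otimes n}\to H^*(\oM_{g,n}),\qquad 2g-2+n>0,
$$
satisfying two axioms. The pullback of $\Omega_{g,n}$ along a gluing map is obtained by inserting $\Delta$ at each pair of glued points. The insertion of $e$ gives the pullback along the forgetful map, and $\Omega_{0,3}(v,w,e)=\eta(v,w)$.

\medskip

Choose a homogeneous basis $e_\mu$ of $V$ and formal variables $t^\mu$ of the same parities. Put $R:=K[[t^\mu]]$ and $t:=t^\mu e_\mu$. The \emph{quantum product} on $V\otimes R$ is defined by
$$
\eta(v*w,w'):=\sum_{n\ge 0}\frac{1}{n!}\int_{\oM_{0,n+3}}\Omega_{0,n+3}(v,w,w',t^n).
$$
It is associative and supercommutative. The \emph{quantum Euler class}~\cite{Abr00}, which we view as a linear form, is
$$
\mcE\colon V\otimes R\to R,\qquad \mcE(v):=\str(v*).
$$
Since $\iota_{1*}[\oM_{0,n+2}]=24\lambda_1$ on $\oM_{1,n}$, we have
\begin{gather}\label{eq:euler and lambda}
\mcE(v)=24\sum_{n\ge 0}\frac{1}{n!}\int_{\oM_{1,n+1}}\lambda_1\Omega_{1,n+1}(v,t^n).
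\end{gather}

\medskip

For integers $a_1,\ldots,a_n$ with zero sum, let $\DR_g(a_1,\ldots,a_n)\in H^{2g}(\oM_{g,n})$ be the double ramification cycle. Adding a point of weight $0$ pulls it back along the forgetful map. The class~$\lambda_g$ vanishes on curves with a nonseparating node, so Hain's formula~\cite{Hai13,JPPZ17} gives
\begin{gather}\label{eq:hain}
\lambda_g\DR_g(a_1,\ldots,a_n)=\lambda_g\frac{\Theta^g}{g!},\qquad \Theta:=\sum_{j=1}^n\frac{a_j^2}{2}\psi_j-\sum_{\delta}\frac{a_\delta^2}{2}\delta.
\end{gather}
Here $\delta$ runs over the separating boundary divisors, and $a_\delta$ is the sum of the weights on one side of the node.

\medskip

Consider variables $p^\mu_a$, $a\in\mbZ$, of the same parity as $e_\mu$, and put $p_a:=p_a^\mu e_\mu$ and $u:=\sum_a p_ae^{iax}$. The Hamiltonians of the DR hierarchy~\cite{Bur15} are
\begin{gather}\label{eq:DR hamiltonians}
\og_{v,k}:=\sum_{g\ge 0,\,n\ge 2}\frac{(-\eps^2)^g}{n!}\sum_{a_1+\ldots+a_n=0}\int_{\DR_g(0,a_1,\ldots,a_n)}\lambda_g\psi_1^k\,\Omega_{g,n+1}(v,p_{a_1},\ldots,p_{a_n}),
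\end{gather}
where $v\in V$ and $k\ge 0$. They are local functionals of $u$. The corresponding flows are $\d_x$ applied to their variational gradients with respect to $\eta$. At $\eps=0$ we get the principal hierarchy.

\medskip

By a \emph{Miura transformation} we mean a parity preserving change of variables
$$
u\mapsto u+\sum_{j\ge 1}\eps^jf_j(u,u_x,u_{xx},\ldots),
$$
where $f_j$ is a differential polynomial in which every term contains exactly $j$ derivatives. A hierarchy is \emph{Miura trivial} if one such transformation makes all its flows independent of $\eps$. Triviality modulo $\eps^m$ is defined in the same way. By the equivalence mentioned in the introduction, these properties are the same for the DR and the Dubrovin--Zhang hierarchies, so we simply speak of the hierarchy of $\Omega$.

\medskip

\begin{theorem}\label{theorem:euler}
For any CohFT $\Omega$, the following conditions are equivalent.
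\begin{itemize}
\item[1.] The hierarchy of $\Omega$ is Miura trivial modulo $\eps^4$.
\item[2.] $\mcE=0$.
\item[3.] $\lambda_g\Omega_{g,n}=0$ for $1\le g\le 5$ and all $n\ge 1$.
\item[4.] The hierarchy of $\Omega$ is Miura trivial modulo $\eps^{12}$.
\end{itemize}
\end{theorem}

\medskip

\begin{example}
The value $\mcE(e)$ is the superdimension of $V$. So the hierarchy of a CohFT with a nonzero, purely even state space is never Miura trivial.
\end{example}

\medskip

\begin{proof}[Proof of Theorem~\ref{theorem:euler}]
The implications $3\Rightarrow 4\Rightarrow 1$ are clear.

\medskip

Let us prove $1\Rightarrow 2$. We extend the flows $R$-linearly to even vectors $v\in V\otimes R$ and linearize them at the constant solution $u=t$. The linearized flow of $\og_{v,k}$ acts on $we^{iax}$ by a matrix $iaL_{v,k}$, where
$$
\eta(L_{v,k}w,w')=\sum_{g,n\ge 0}\frac{(-\eps^2)^g}{n!}\int_{\DR_g(0,a,-a,0^n)}\lambda_g\psi_1^k\,\Omega_{g,n+3}(v,w,w',t^n).
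$$
Consider $L:=L_{e,1}-L_{t,0}$. In the term with $n$ copies of $t$, the first matrix contributes the factor $2g+n$, by the dilaton equation, and the second one contributes the factor $n$. Hence
$$
\eta(Lw,w')=\sum_{g\ge 1,\,n\ge 0}2g\,\frac{(-\eps^2)^g}{n!}\int_{\DR_g(a,-a,0^n)}\lambda_g\Omega_{g,n+2}(w,w',t^n).
$$
On $\oM_{1,2}$ we have $\psi_1=\psi_2=\lambda_1+\delta$, where $\delta$ is the only separating divisor. So~\eqref{eq:hain} gives $\lambda_1\DR_1(a,-a)=a^2\lambda_1\delta$. We pull this back to $\oM_{1,n+2}$ and use~\eqref{eq:euler and lambda} to obtain
$$
\eta(Lw,w')=-\frac{\eps^2a^2}{12}\,\mcE(w*w')+O(\eps^4).
$$
A Miura transformation fixes the constant solutions, and its linearization conjugates all the matrices $L_{v,k}$ by the same even invertible matrix. Since $L|_{\eps=0}=0$, condition~1 implies that $L=O(\eps^4)$. Taking $w'=e$, we get $\mcE=0$.

\medskip

Let us prove $2\Rightarrow 3$. Fix an elliptic curve $E$, and let $Y_n$ be the fiber over $E$ of the forgetful map $\oM_{1,n}\to\oM_{1,1}$.

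\medskip

\begin{lemma}\label{lemma:fiber}
If $\mcE=0$, then the restriction of $\Omega_{1,n}$ to $Y_n$ is zero for all $n\ge 1$.
\end{lemma}
\begin{proof}
Let $\omega$ be a value of $\Omega_{1,n}$. The class $\lambda_1\omega$ is pushed forward from $\oM_{0,n+2}$, so it has only components of even degree. The even cohomology of $\oM_{1,n}$ is spanned by the classes of strata~\cite{Pet14}. On a stratum with a nonseparating node we have $\lambda_1=0$. The integral of $\lambda_1\omega$ over any other stratum is a linear combination of integrals $\int_{\oM_{1,m}}\lambda_1\Omega_{1,m}(v_1,\ldots,v_m)$, which vanish by~\eqref{eq:euler and lambda}. Thus, $\lambda_1\omega=0$.

\medskip

The class of $Y_n$ is a nonzero multiple of $\lambda_1$. So $\omega|_{Y_n}$ lies in the image of the restriction map $H^*(\oM_{1,n})\to H^*(Y_n)$ and is orthogonal to this image. By Deligne's theorems~\cite[Sections~4.1 and~4.2]{Del71}, the image is the space of monodromy invariants, and the monodromy representation is semisimple. Therefore, the intersection form is nondegenerate on the image, and $\omega|_{Y_n}=0$.
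\end{proof}

\medskip

Consider the series $\mcC_{g,n}=\sum_{d\ge 0}\mcC_{g,n,d}\,q^d$ of Gromov--Witten classes of $E$ from the appendix. We claim that
\begin{gather}\label{eq:degree one}
\mcC_{g,n,1}\,\Omega_{g,n}=0,\qquad g,n\ge 1.
\end{gather}
A stable map of degree $1$ has a single noncontracted component, which is mapped isomorphically to $E$. Each connected component of the rest of the curve is contracted, so it meets this component at exactly one point. Hence $\mcC_{g,n,1}$ is the class of an algebraic cycle supported on the union of the images of finitely many gluing maps
$$
Y_m\times\prod_j\oM_{g_j,n_j}\to\oM_{g,n}.
$$
It is therefore a rational linear combination of pushforwards of cycles from these products. The pullback of $\Omega_{g,n}$ to each product is zero by Lemma~\ref{lemma:fiber}, which proves~\eqref{eq:degree one}.

\medskip

We now show by induction that $\mcC_{g,n}\Omega_{g,n}=0$ for $1\le g\le 5$. By~\eqref{eq:quasimodularity}, this series is quasimodular of weight $2g$. For $g=1$, it is therefore a multiple of the Eisenstein series $G_2$. For $2\le g\le 5$, equation~\eqref{eq:anomaly} and the induction hypothesis give
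$$
\frac{d}{dG_2}\,\mcC_{g,n}\Omega_{g,n}(v_1,\ldots,v_n)=\iota_{1*}\big(\mcC_{g-1,n+2}\,\Omega_{g-1,n+2}(v_1,\ldots,v_n,\Delta)\big)=0.
$$
So the series is modular. The spaces of modular forms of weights $4,6,8,10$ are one-dimensional, and the series is again a multiple of $G_{2g}$. The coefficient of $q$ in $G_{2g}$ is $1$, so the series vanishes by~\eqref{eq:degree one}. Its constant term is $(-1)^g\lambda_g\Omega_{g,n}$, and condition~3 follows.
\end{proof}

\medskip

\section{Miura triviality in all genera}

The previous argument stops in genus $6$, because a modular form of weight $12$ is not determined by its coefficient of $q$. In this section, we control all the coefficients under a stronger assumption on the quantum product.

\medskip

Let $\mbK$ be the field of fractions of the ring of power series in the even variables $t^\mu$. Setting the odd variables to zero, we get a product $*$ on $V\otimes\mbK$. If $\xi\in V$ is odd, then $\xi*\xi=0$, so the operator $\xi*$ is a differential on $V\otimes\mbK$. We call $\xi$ \emph{acyclic} if this differential is exact or, equivalently, if its rank takes the largest possible value $\frac12\dim V$.

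\medskip

\begin{theorem}\label{theorem:acyclic}
Suppose that a CohFT $\Omega$ has an acyclic vector. Then
\begin{gather}\label{eq:main vanishing}
\int_{\DR_g(a_1,\ldots,a_n)}\lambda_g\psi_1^k\,\Omega_{g,n}(v_1,\ldots,v_n)=0
\end{gather}
for all $g,n\ge 1$, $k\ge 0$, $v_j\in V$, and all integers $a_j$ with zero sum. In particular, the Hamiltonians~\eqref{eq:DR hamiltonians} do not depend on $\eps$, and the hierarchy of $\Omega$ is Miura trivial.
\end{theorem}

\medskip

\begin{example}\label{example:tensor}
The rank of a matrix cannot increase under specialization, so it is enough for $\xi*$ to be exact at $t=0$. This is a condition on $\Omega_{0,3}$ alone. For the same reason, if $\xi$ is acyclic for $\Omega$, and $\Omega'$ is any CohFT with unit $e'$, then $\xi\otimes e'$ is acyclic for $\Omega\otimes\Omega'$. Indeed, at the point $t\otimes e'$ it acts as $(\xi*)\otimes\mathrm{Id}$.
\end{example}

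\medskip

\begin{remark}
By Theorems~\ref{theorem:euler} and~\ref{theorem:acyclic}, the existence of an acyclic vector implies that $\mcE=0$. The converse is false. A simply connected Calabi--Yau threefold with zero Euler characteristic has no acyclic vector, but its hierarchy is trivial by Theorem~\ref{theorem:varieties} below.
\end{remark}

\medskip

\begin{proof}[Proof of Theorem~\ref{theorem:acyclic}]
Consider the Fock space $\mcB:=K[p^\mu_a]_{a\ge 1}$. It is graded by $\deg p^\mu_a:=a$, and its components $\mcB_d$ are finite dimensional. For $a\ge 1$, we let $p^\mu_{-a}$ act on $\mcB$ as derivations with constant coefficients, normalized by
$$
\big[p_{-a}^{(1)},p_b^{(2)}\big]=a\,\delta_{a,b}\,\Delta,\qquad a,b\ge 1,
$$
where the superscripts refer to the two factors of $V\otimes V$. Put $p_0:=t$. For $v\in V$ and $k\ge 0$, define
$$
H_{v,k}:=\sum_{g\ge 0,\,n\ge 2}\frac{1}{n!}\sum_{\substack{a_1+\ldots+a_n=0\\ l(a)>0}}s^{2g-2+l(a)}\int_{\DR_g(0,a_1,\ldots,a_n)}\psi_1^k\,{:}\,\Omega_{g,n+1}(v,p_{a_1},\ldots,p_{a_n})\,{:}\,.
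$$
Here $s$ is a formal variable, $l(a)$ is the number of nonzero weights $a_j$, and the colons mean that the derivations are placed on the right. Since $l(a)\ge 2$ in every term, $H_{v,k}$ is a well-defined operator on $\mcB_d\otimes R[[s]]$ for each $d$.

\medskip

Up to a rescaling of the variables and the omission of the central terms with $l(a)=0$, these are the Hamiltonians of the quantum DR hierarchy at $\eps=0$. By the main theorem of~\cite{BR16}, they commute:
\begin{gather}\label{eq:commutativity}
[H_{v,k},H_{w,l}]=0.
\end{gather}
Indeed, by Wick's theorem, the coefficients of the left-hand side are integrals of $\Omega$ and psi-classes over the relation from~\cite{BSSZ15} that equates the two orders in which two points of weight $0$ can be placed on a degenerate rubber target.

\medskip

\begin{lemma}\label{lemma:supertrace}
If $\Omega$ has an acyclic vector, then $\str_{\mcB_d}H_{v,k}=0$ for all $d\ge 1$.
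\end{lemma}
\begin{proof}
The ring $R$ embeds in the exterior algebra $R'$ over $\mbK$ generated by the odd variables~$t^\mu$. So we can work over the local ring $R'[[s]]$, whose residue field is $\mbK$. Let $\xi$ be an acyclic vector and $Q:=H_{\xi,0}$. This operator is odd, so $Q^2=0$ by~\eqref{eq:commutativity}.

\medskip

Only the terms with $g=0$ and $l(a)=2$ survive at $s=0$. Hence the reduction of $Q$ modulo the maximal ideal is
$$
Q_0=\sum_{a\ge 1}\eta(\xi*p_a,p_{-a}).
$$
This is an odd derivation of $\mcB\otimes\mbK$. For each $a$, it preserves the span of the generators $p_a^\mu$ and acts there as a nonzero multiple of the transpose of $\xi*$. So it is exact on the space of generators, and on this space there is an odd, degree preserving operator $h$ with $[Q_0,h]=\mathrm{Id}$. Extend $h$ to a derivation of $\mcB\otimes\mbK$. Then $[Q_0,h]$ multiplies each monomial by the number of its factors, so it is invertible on $\mcB_d\otimes\mbK$ for $d\ge 1$.

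\medskip

It follows that $U:=[Q,h]$ is invertible on $\mcB_d\otimes R'[[s]]$. It commutes with $Q$, because $Q^2=0$. Using~\eqref{eq:commutativity} once more, we get
$$
H_{v,k}=\big[Q,\,hU^{-1}H_{v,k}\big],
$$
and the supertrace of a supercommutator is zero.
\end{proof}

\medskip

\begin{lemma}\label{lemma:lambda}
If $\Omega$ has an acyclic vector, then $\int_{\oM_{g,n}}\lambda_g\psi_1^k\,\Omega_{g,n}=0$ for all $g,n\ge 1$ and $k\ge 0$.
\end{lemma}
\begin{proof}
For a degree preserving operator $A$, put $\langle A\rangle:=\sum_{d\ge 0}q^d\str_{\mcB_d}A$. The space $V\otimes\mbK$ carries an exact odd differential, so its superdimension is zero and $\langle 1\rangle=1$. If $A$ is a polynomial in the operators $p_a$ that raises the degree by $b\ge 1$, then the cyclicity of the supertrace gives $\langle Ap_{-b}\rangle=q^b\langle p_{-b}A\rangle$, that is,
$$
\langle Ap_{-b}\rangle=\frac{q^b}{1-q^b}\big\langle[p_{-b},A]\big\rangle.
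$$
By induction, the bracket of a normally ordered monomial is the sum over all ways to divide its factors into pairs $p_b,p_{-b}$, where each pair is replaced by $\frac{bq^b}{1-q^b}\Delta$. There are $\frac{(2m)!}{m!}$ ways to divide $2m$ factors into ordered pairs. Therefore,
\begin{multline*}
\langle H_{v,k}\rangle=\sum_{g\ge m\ge 1}\,\sum_{n\ge 0}\frac{s^{2g-2}}{m!\,n!}\sum_{b_1,\ldots,b_m\ge 1}\,\prod_{j=1}^m\frac{b_jq^{b_j}}{1-q^{b_j}}\\
\times\int_{\DR_{g-m}(0^{n+1},b_1,-b_1,\ldots,b_m,-b_m)}\psi_1^k\,\Omega_{g-m,n+1+2m}(v,t^n,\Delta^{\otimes m}).
\end{multline*}
The integrand is the pullback of $\psi_1^k\Omega_{g,n+1}(v,t^n)$ along $\iota_m$. So formula~\eqref{eq:degeneration} gives
$$
\langle H_{v,k}\rangle=\sum_{g\ge 1,\,n\ge 0}\frac{s^{2g-2}}{n!}\int_{\oM_{g,n+1}}\big(\mcC_{g,n+1}-(-1)^g\lambda_g\big)\psi_1^k\,\Omega_{g,n+1}(v,t^n).
$$
The left-hand side vanishes by Lemma~\ref{lemma:supertrace}, since $H_{v,k}$ is zero on $\mcB_0$. Thus, for all $g,n\ge 1$,
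$$
\int_{\oM_{g,n}}\mcC_{g,n}\psi_1^k\,\Omega_{g,n}=(-1)^g\int_{\oM_{g,n}}\lambda_g\psi_1^k\,\Omega_{g,n}.
$$
Here the left-hand side is a quasimodular form of weight $2g>0$, by~\eqref{eq:quasimodularity}, and the right-hand side does not depend on $q$. So both sides are zero.
\end{proof}

\medskip

It remains to insert the double ramification cycle in Lemma~\ref{lemma:lambda}. For this we use a version of the CohFT behind Pixton's formula~\cite{JPPZ17}. Fix $g$, the weights $a_1,\ldots,a_n$, and an odd integer $r>2\sum|a_j|$. Consider the even space with a basis $f_a$, $a\in\mbZ/r\mbZ$, the form $(f_a,f_b)=\delta_{a+b,0}$, and the unit $f_0$. It carries the CohFT of degree zero whose value in genus $h$ on a collection of basis vectors is $r^h$ if their indices sum to zero, and $0$ otherwise. For $y\in K$, the matrix series
$$
f_a\mapsto e^{-ya^2z/2}f_a,\qquad |a|<r/2,
$$
is symplectic and fixes the unit. Applying the Givental action of this series (see~\cite[Section~2]{PPZ15}), we obtain a CohFT $\Omega^y$ with unit $f_0$. Its values are polynomials in $y$. Only graphs with at most one edge contribute to the linear term, and we get
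$$
\Omega^y_{g,n}(f_{a_1},\ldots,f_{a_n})=r^g\left(1+y\,(\Theta+c\,\delta_\irr)+O(y^2)\right)
$$
for some $c\in\mbQ$, where $\Theta$ is the class from~\eqref{eq:hain}.

\medskip

By Example~\ref{example:tensor}, Lemma~\ref{lemma:lambda} applies to $\Omega\otimes\Omega^{y_1}\otimes\ldots\otimes\Omega^{y_g}$. Hence
$$
\int_{\oM_{g,n}}\lambda_g\psi_1^k\,\Omega_{g,n}(v_1,\ldots,v_n)\prod_{j=1}^g\Omega^{y_j}_{g,n}(f_{a_1},\ldots,f_{a_n})=0,\qquad y_1,\ldots,y_g\in K.
$$
We take the coefficient of $y_1\cdots y_g$ and use $\lambda_g\delta_\irr=0$ together with~\eqref{eq:hain}. This gives~\eqref{eq:main vanishing}.
\end{proof}

\medskip

\section{Projective varieties with a trivial hierarchy}

In this section, we apply the two theorems to the Gromov--Witten theory of a connected smooth complex projective variety $X$. Curve classes are taken modulo torsion, $K$ is the field of fractions of the Novikov ring, and $V=H^*(X)$ includes the odd classes. We denote by $\chi(X)$ the topological Euler characteristic.

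\medskip

\begin{theorem}\label{theorem:varieties}
{\ }
\begin{itemize}
\item[1.] If the hierarchy of $X$ is Miura trivial, then $\chi(X)=0$.

\smallskip

\item[2.] The hierarchy of $X$ is Miura trivial if the cup product with some odd class is an exact differential on $H^*(X,\mbC)$. This is the case if $X$ is a $C^\infty$ fiber bundle over a circle.

\smallskip

\item[3.] If the canonical class of $X$ is nef, then the hierarchy is Miura trivial if and only if $\chi(X)=0$.

\smallskip

\item[4.] The hierarchy of a surface $X$ is Miura trivial if and only if $\chi(X)=0$ and $X$ contains no $(-1)$-curves.
\end{itemize}
\end{theorem}

\medskip

\begin{example}
Part~2 applies to the total space of any smooth projective family over an abelian variety of positive dimension. The fibers are arbitrary, so the virtual dimensions of the moduli spaces of stable maps can be as large as we like. On the other hand, a ruled surface over a curve of genus $2$, blown up at four points, has $\chi=0$ and a nontrivial hierarchy.
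\end{example}

\medskip

\begin{proof}[Proof of Theorem~\ref{theorem:varieties}]
1. This follows from Theorem~\ref{theorem:euler}, because $\mcE(e)=\chi(X)$.

\medskip

2. The cup product is a specialization of the quantum product. So the given odd class is acyclic, and Theorem~\ref{theorem:acyclic} applies. By a theorem of Schreieder~\cite{Sch21}, a compact K\"ahler manifold that fibers smoothly over a circle has a holomorphic $1$-form whose cup product is an exact differential on the complex cohomology.

\medskip

3. Suppose that $\chi(X)=0$. If $X$ is a curve, we use Part~2. If $N:=\dim X\ge 2$, we repeat the dimension count from~\cite[Section~10]{BDGR18}. For $g\ge 1$ and $(g,\beta)\ne(1,0)$, the virtual dimension of $\oM_{g,0}(X,\beta)$ is
$$
(3-N)(g-1)+\int_\beta c_1(X)\le g-1.
$$
So $\lambda_g$ annihilates its virtual class, and also the pullbacks of this class to the spaces with marked points. For $(g,\beta)=(1,0)$, the virtual class is $c_N(X)-\lambda_1c_{N-1}(X)$ on $\oM_{1,n}\times X$. Its product with $\lambda_1$ vanishes, since $c_N(X)=0$ and $\lambda_1^2=0$. Thus, the Hamiltonians~\eqref{eq:DR hamiltonians} do not depend on $\eps$.

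\medskip

4. Suppose that $X$ contains a $(-1)$-curve $C$. The only unpointed stable map of genus $0$ in the class of $C$ is the inclusion, and it is unobstructed. So the contribution of this class to $\mcE([C])|_{t=0}$ is
$$
\int_{C\times C\times C}[C]\otimes\Delta=(C\cdot C)^2=1.
$$
By Theorem~\ref{theorem:euler}, the hierarchy is not Miura trivial. Together with Part~1, this shows that the two conditions are necessary. Conversely, a surface without $(-1)$-curves is $\mbP^2$, or a $\mbP^1$-bundle over a curve, or has nef canonical class. If $\chi(X)=0$, then the first case is impossible. In the second case the base is an elliptic curve, and Part~2 applies. The third case is covered by Part~3.
\end{proof}

\medskip

{\appendix

\section{Gromov--Witten classes of an elliptic curve}

Here we state the three facts from~\cite{OP18} that were used above.

\medskip

Let $E$ be an elliptic curve, $\mathsf p\in H^2(E)$ the class of a point, and $\pi\colon\oM_{g,n}(E,d)\to\oM_{g,n}$ the forgetful map. For $g,n\ge 1$, put
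$$
\mcC_{g,n,d}:=\pi_*\left(\mathrm{ev}_1^*(\mathsf p)\cap[\oM_{g,n}(E,d)]^{\mathrm{vir}}\right)\in H^{2g}(\oM_{g,n},\mbQ),\qquad \mcC_{g,n}:=\sum_{d\ge 0}\mcC_{g,n,d}\,q^d.
$$
The degeneration of $E$ to a nodal curve gives
\begin{gather}\label{eq:degeneration}
\mcC_{g,n}=(-1)^g\lambda_g+\sum_{m=1}^g\frac{1}{m!}\sum_{b_1,\ldots,b_m\ge 1}\prod_{j=1}^m\frac{b_jq^{b_j}}{1-q^{b_j}}\,\iota_{m*}\DR_{g-m}(0^n,b_1,-b_1,\ldots,b_m,-b_m).
\end{gather}
For $n=1$, this is the graph sum of~\cite[Section~1]{OP18} with a single vertex. The component carrying the marked point gives the double ramification cycle, and all other contributing components are fully ramified cylinders. A chain of degree $b$ that crosses the node $l\ge 1$ times has weight $bq^{lb}$. The formula for general $n$ follows by pullback.

\medskip

For even $k\ge 2$, let
$$
G_k:=-\frac{B_k}{2k}+\sum_{a,b\ge 1}a^{k-1}q^{ab},
$$
where $B_k$ is the Bernoulli number. The ring of quasimodular forms is the free polynomial ring $\mbQ[G_2,G_4,G_6]$, graded by weight. The modular forms are its elements that do not involve $G_2$. The quasimodularity theorem of~\cite{OP18} says that
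\begin{gather}\label{eq:quasimodularity}
\mcC_{g,n}\in H^{2g}(\oM_{g,n},\mbQ)\otimes\mbQ[G_2,G_4,G_6]_{2g}.
\end{gather}
Finally, the holomorphic anomaly equation of~\cite{OP18} takes the form
\begin{gather}\label{eq:anomaly}
\frac{d}{dG_2}\mcC_{g,n}=\iota_{1*}\mcC_{g-1,n+2},\qquad g\ge 2.
\end{gather}
The general equation also has separating terms and terms with a psi-class. In our case, each of them contains a Gromov--Witten class of $E$ in which all the insertions are equal to $1$, and such classes vanish by translation invariance.
}

\end{document}
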